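\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Enum}{\textup{\textsc{Enum}}}
\newcommand{\Another}{\textup{\textsc{Another}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PP}{\textsf{P}}

\title{A dichotomy for enumerating the solutions of\\ constraint satisfaction problems on three elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of listing all solutions of a constraint satisfaction problem over a fixed finite language. Boolean languages were classified by Creignou and H\'ebrard in 1997. Schnoor and Schnoor showed that new tractable cases appear on three elements, and left the classification on this domain open. We prove that for every three-element language, either the solutions can be enumerated in incremental-polynomial time, or it is \NP-complete to decide whether a given list of solutions misses one. The criterion is explicit and decidable. Our algorithms first list a tractable subfamily of the solutions, and a rank argument shows that the size of this subfamily bounds the cost of searching for the others. We also show that incremental-polynomial time cannot be replaced by polynomial delay unless the Strong Exponential Time Hypothesis fails.

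\medskip\noindent\textbf{Keywords:} algorithmic enumeration, constraint satisfaction, dichotomy, incremental-polynomial time, partial polymorphisms, rank method.
\end{abstract}

\section{Introduction}

Constraint satisfaction problems give a common form to propositional satisfiability, graph coloring and the solving of equations over finite domains. An instance consists of variables and constraints, the relations of which come from a fixed finite \emph{language} $\Gamma$. Deciding whether a solution exists is always polynomial or \NP-complete. This was proved by Schaefer~\cite{Sch} for two-element domains, by Bulatov~\cite{Bul3} for three-element domains, and by Bulatov~\cite{Bul} and Zhuk~\cite{Zhu} in general.

We are interested in the task $\Enum(\Gamma)$ of listing all solutions. As there may be exponentially many, running times are measured against the output as well as the input~\cite{JYP}. An algorithm is \emph{output-polynomial} if its total time is polynomial in the sizes of both. It is \emph{incremental-polynomial} if, moreover, its first $i$ solutions appear within time polynomial in $i$ and the input size. It has \emph{polynomial delay} if the wait for the next output, or for termination, is always polynomial in the input size.

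The basic method is flashlight search, which assigns the variables in turn and keeps a partial assignment only if it extends to a solution. It has polynomial delay whenever this extension problem is tractable. Creignou and H\'ebrard~\cite{CH} proved that no other Boolean language admits efficient enumeration, unless $\PP=\NP$. This fails on three elements. Schnoor and Schnoor~\cite{SS} gave efficient algorithms for languages with a hard extension problem, together with a partial classification of the three-element case. They also showed that the usual algebraic method does not apply as it stands: two languages with the same polymorphisms may differ in enumeration complexity. The existence of a dichotomy beyond the Boolean domain is asked again by Strozecki~\cite[Open problem~7.7]{Str}. To our knowledge, it was open for every domain size greater than two. Restrictions on the shape of the instance, instead of the language, are studied in~\cite{BDGM}.

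In this paper, we settle the three-element case. Let $\Another(\Gamma)$ be the problem of deciding whether an instance has a solution outside a given list. Our main result is the following; the criterion is stated in Section~\ref{sec:languages}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite language on a three-element domain. Then either $\Enum(\Gamma)$ can be solved in incremental-polynomial time, or $\Another(\Gamma)$ is \NP-complete. In the second case, $\Enum(\Gamma)$ has no output-polynomial algorithm unless $\PP=\NP$.
\end{theorem}

The same dichotomy is obtained on every finite domain for the languages that can be folded onto two values, one value at a time (Theorem~\ref{thm:fold}).

The main difficulty is to prune a search without being able to solve the extension problem. In the new tractable cases, a binary polymorphism maps any two solutions into a subfamily of solutions that is easy to list. We list this subfamily first. If it is large, it provides the next outputs. If it is small, we show that few pairwise distinguishable partial assignments survive a tractable relaxation, whether or not they extend to solutions. On the hardness side, we show that every other language admits instances with a bounded number of obvious solutions, in which any further solution encodes a satisfying assignment of a given formula.

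Our second result explains why Theorem~\ref{thm:main}, unlike its Boolean counterpart, is not stated in terms of delay.

\begin{theorem}\label{thm:delay}
Assuming the Strong Exponential Time Hypothesis, there is a finite three-element language $\Gamma$ such that $\Enum(\Gamma)$ can be solved in incremental-polynomial time but not with polynomial delay.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and recalls the results we use. Section~\ref{sec:languages} describes the tractable languages, and Section~\ref{sec:pruning} develops the pruning test. The algorithms are given in Sections~\ref{sec:fold} and~\ref{sec:conflict}, and hardness is proved in Section~\ref{sec:hard}. Section~\ref{sec:discussion} contains the proof of Theorem~\ref{thm:delay} and the questions that remain.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Languages and instances.}
A \emph{language} $\Gamma$ is a relational structure with a finite domain $D$ and finitely many relations. For $A\subseteq D$, we write $\Gamma[A]$ for the induced substructure. An \emph{instance} $I$ consists of a finite set $X$ of variables and of constraints $R(x_1,\dots,x_k)$, where $R$ is a relation symbol and variables may repeat. Its size is denoted $|I|$. If $E$ is a structure with the same relation symbols, then $\Sol_E(I)$ is the set of maps from $X$ to $E$ that satisfy all constraints. We put $\Sol(I):=\Sol_\Gamma(I)$. Structures are always fixed, and polynomials may depend on them.

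\paragraph{Polymorphisms.}
Operations act on tuples and assignments coordinatewise. A \emph{polymorphism} of $\Gamma$ is a homomorphism $f\colon\Gamma^m\to\Gamma$, and an \emph{endomorphism} is a unary polymorphism. The \emph{diagonal} of $f$ is the endomorphism $x\mapsto f(x,\dots,x)$, and $f$ is \emph{idempotent} if its diagonal is the identity. Polymorphisms form a \emph{clone}: they include the projections and are closed under composition. A bijective endomorphism is an automorphism, since its inverse is one of its powers.

A \emph{projective factor} of $\Gamma$ is a set $P\subseteq D$ with a surjection $\lambda\colon P\to\{0,1\}$ such that every idempotent polymorphism $f$ preserves $P$ and has a coordinate $i$ with
\[
\lambda(f(a_1,\dots,a_m))=\lambda(a_i)\qquad\text{for all }a_1,\dots,a_m\in P.
\]
We call a structure \emph{easy} if it has a semilattice polymorphism, or if it has two elements and is preserved by the majority operation or by the minority operation $x\oplus y\oplus z$. The \emph{extension problem} asks whether a given partial assignment of an instance extends to a solution.

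\begin{theorem}[\cite{Sch,JCG,Bul3}]\label{thm:known}
The extension problem is polynomial for easy structures, and for three-element languages without a projective factor. In both cases, flashlight search lists the solutions extending a given partial assignment with polynomial delay.
\end{theorem}

\begin{theorem}[Post~\cite{Post}]\label{thm:post}
If a clone on $\{0,1\}$ contains an operation depending on at least two variables, then it contains $\wedge$, $\vee$, the majority operation or the minority operation.
\end{theorem}

\paragraph{Enumeration task.}
The two problems of the introduction are the following.

\medskip\noindent
\begin{tabular}{@{\qquad}ll}
\multicolumn{2}{@{\qquad}l}{Solution Enumeration ($\Enum(\Gamma)$)}\\
\textbf{Input:}& An instance $I$.\\
\textbf{Output:}& The set $\Sol(I)$.\\[6pt]
\multicolumn{2}{@{\qquad}l}{Another Solution ($\Another(\Gamma)$)}\\
\textbf{Input:}& An instance $I$ and a set $S\subseteq\Sol(I)$.\\
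\textbf{Question:}& Is $S\neq\Sol(I)$?
\end{tabular}

\medskip
The second problem is in \NP. An output-polynomial algorithm for the first solves the second in polynomial time: run it for the time it is allowed if $S=\Sol(I)$, and check whether it halts with output $S$.

We say that a family $\mathcal F\subseteq\Sol(I)$, specified by the input, is \emph{listable} if some algorithm, given also an integer $N\geq2$, runs in time polynomial in $|I|+N$ and outputs either $\mathcal F$ or more than $N$ distinct members of $\Sol(I)$. The latter outcome is an \emph{overflow}. The solutions produced in an overflow need not belong to $\mathcal F$. All our procedures stop as soon as they have met more than $N$ solutions. Running such a procedure for $N=2,4,8,\dots$, and printing the solutions not seen before, gives the following.

\begin{observation}\label{obs:listable}
If $\Sol(I)$ is listable, then $\Enum(\Gamma)$ can be solved in incremental-polynomial time.
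\end{observation}

\section{The tractable languages}\label{sec:languages}

\paragraph{Folds and slices.}
A language on a domain of size $k\geq2$ is \emph{foldable} if there are sets $D_k=D$ and $D_{k-1},\dots,D_2\subseteq D$ with $|D_i|=i$, and surjective homomorphisms $e_i\colon\Gamma[D_i]\to\Gamma[D_{i-1}]$ for $3\leq i\leq k$. For $k=3$, this says that some endomorphism takes exactly two values.

A \emph{pattern} is a relation $R$ of $\Gamma$ in which each position is either free or labeled by an element of $D$. Let $A\subseteq D$ have two elements, and let $\kappa\colon D\to D$ be any map. The \emph{slice} $(A,\kappa)$ is the structure on $A$ with one relation for each pattern. This relation consists of the assignments of values from $A$ to the free positions that give a tuple of $R$ once each label $d$ is replaced by $\kappa(d)$. A pattern without free positions gives a truth value, and a homomorphism must preserve it if it is true. There are finitely many slices, and they all have the same relation symbols.

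We write $\sigma\succeq\tau$ if there is a nonconstant homomorphism $\sigma^m\to\tau$ for some $m\geq1$. Since nonconstant maps to a two-element set are surjective, $\succeq$ is a preorder on slices. One can always take $m=2$. Indeed, if $\sigma$ has domain $\{a,b\}$ and $f(y)\neq f(a,\dots,a)$, it suffices to substitute one variable at the positions where $y$ is $a$, and a second at the others. We call a two-element set $A\subseteq D$ \emph{tame} if $(A,\id)\succeq\tau$ for some easy slice $\tau$.

\paragraph{Conflicts.}
Let $D=\{0,+,-\}$, and let $x\mapsto-x$ exchange $+$ and $-$ while fixing $0$. Two values \emph{conflict} if one is $+$ and the other is $-$. Two tuples conflict if they do so in some position. A \emph{conflict operation} is a map $h\colon D^2\to D$, not identically $0$, such that $h(x,y)=0$ whenever $x$ and $y$ do not conflict.

Two values that do not conflict lie together in $\{0,+\}$ or in $\{0,-\}$. We define $\wedge$, $\vee$ and $\oplus$ on these two sets as the Boolean operations, with $0$ as false. The language is \emph{closed} under such a partial operation $\diamond$ if $r\diamond r'\in R$ for every relation $R$ and all $r,r'\in R$ that do not conflict.

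We can now state the precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be a three-element language. Then $\Enum(\Gamma)$ can be solved in incremental-polynomial time if one of the following holds:
\begin{itemize}
\item[\textup{(T1)}] $\Gamma$ has no projective factor;
\item[\textup{(T2)}] $\Gamma$ is foldable and every two-element subset of $D$ is tame;
\item[\textup{(T3)}] the elements can be named $0,+,-$ so that some conflict operation is a polymorphism of $\Gamma$, and $\Gamma$ is closed under one of $\wedge,\vee,\oplus$.
\end{itemize}
Otherwise, $\Another(\Gamma)$ is \NP-complete, even for sets $S$ of bounded size.
\end{theorem}

Conditions (T2) and (T3) can be checked by finite search. So can (T1), which is equivalent to the existence of an idempotent $6$-ary polymorphism satisfying Siggers' identities~\cite{Sig}. Languages satisfying (T2) with a hard extension problem appear in Section~\ref{sec:discussion}. The next example shows that (T3) is needed too.

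\begin{example}
Let $Q\subseteq\{+,-\}^3$ consist of the triples with exactly one $+$, and let $\Gamma$ have the relations
\[
R_1=(\{+\}\times Q)\cup(\{0\}\times\{0,+\}^3),\qquad R_2=\{(0,0),(+,-)\}.
\]
Both are closed under $\wedge$, and preserved by the conflict operation with $h(+,-)=+$ and $h(-,+)=0$. Hence (T3) holds. Because of $R_2$, the only endomorphisms are the identity and the constant $0$, so (T2) fails. Fixing the first position of $R_1$ to $+$ gives the relation of 1-in-3 satisfiability, whose polymorphisms are projections. So the extension problem is \NP-hard, and (T1) fails with $P=\{+,-\}$.
\end{example}

\section{Pruning with a tractable subfamily}\label{sec:pruning}

In this section, $B$ and $E$ are finite structures with the same relation symbols, $E$ is easy, and $f\colon B^2\to E$ is a homomorphism. Two elements $a,b$ of $B$ are \emph{separated} if $f$ is not constant on $\{a,b\}^2$. Two partial assignments with values in $B$ are separated if they give separated values to some variable on which both are defined.

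We first define the relaxation, using exponential structures. Let $F:=E^B$ be the structure whose elements are all maps from $B$ to $E$, where
\[
(g_1,\dots,g_k)\in R^F\iff (g_1(b_1),\dots,g_k(b_k))\in R^E\text{ for all }(b_1,\dots,b_k)\in R^B.
\]
Let $G:=E^F$ be defined in the same way. Define $\alpha\colon B\to F$ and $\beta\colon B\to G$ by $\alpha(a)(b)=f(a,b)$ and $\beta(b)(g)=g(b)$. Both are homomorphisms.

Let $J$ be an instance. A partial assignment $w$ with values in $B$ is \emph{feasible} if $\alpha\circ w$ extends to a member of $\Sol_F(J)$ and $\beta\circ w$ extends to a member of $\Sol_G(J)$.

\begin{lemma}\label{lem:feasible}
Feasibility can be tested in polynomial time, and every restriction of a member of $\Sol_B(J)$ is feasible.
\end{lemma}

\begin{proof}
Consider the instance with variables $(x,b)$, for $x$ a variable of $J$ and $b\in B$, that has a constraint $R((x_1,b_1),\dots,(x_k,b_k))$ for each constraint $R(x_1,\dots,x_k)$ of $J$ and each $(b_1,\dots,b_k)\in R^B$. Its solutions in $E$ are exactly the solutions of $J$ in $F$. Thus the extension problem of $F$ reduces to that of $E$, and likewise for $G$. The second claim holds because $\alpha$ and $\beta$ are homomorphisms.
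\end{proof}

The next lemma bounds the number of feasible assignments by the number of solutions in $E$. Its proof combines two known tools: standard monomials of set systems~\cite{ARS}, and a rank argument of the kind Alon~\cite{Alon} uses for bipartite coverings.

\begin{lemma}\label{lem:width}
There is a constant $c$, depending only on $|B|$ and $|E|$, with the following property. If $N\geq2$ and $|\Sol_E(J)|\leq N$, then every family of pairwise separated feasible partial assignments has at most $N^c$ members.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_m$ be such a family, and let $u_i\in\Sol_F(J)$ and $v_i\in\Sol_G(J)$ witness the feasibility of $w_i$. Put
\[
s_{ij}(x):=v_j(x)\big(u_i(x)\big).
\]
By the definition of $G$, we have $s_{ij}\in\Sol_E(J)$. Moreover $s_{ij}(x)=f(w_i(x),w_j(x))$ whenever the right-hand side is defined. There are at most $N$ possibilities for $s_{ii}$, so we fix one of them, say $s$, and bound the size of $M:=\{i:s_{ii}=s\}$.

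For $i,j\in M$, let $Z_{ij}$ be the set of variables $x$ with $s_{ij}(x)\neq s(x)$ or $s_{ji}(x)\neq s(x)$. Then $Z_{ii}=\emptyset$. If $i\neq j$, take $x$ such that $a=w_i(x)$ and $b=w_j(x)$ are separated. As $f(a,a)=s(x)=f(b,b)$, one of $f(a,b)$ and $f(b,a)$ differs from $s(x)$, and so $x\in Z_{ij}$. Hence $Z_{ij}$ is empty exactly when $i=j$. The family $\mathcal Z$ of all these sets has at most $N^2$ members, since $Z_{ij}$ is determined by $s_{ij}$ and $s_{ji}$.

For a set $W$ of variables, define $\chi_W\colon\mathcal Z\to\mathbb Q$ by $\chi_W(Z)=1$ if $W\subseteq Z$, and $\chi_W(Z)=0$ otherwise. These functions span $\mathbb Q^{\mathcal Z}$. Give the variables distinct powers of two as weights, and order their subsets by total weight. Let $\mathcal W$ consist of the sets $W$ such that $\chi_W$ is not a linear combination of the functions of lighter sets. The functions $\chi_W$ with $W\in\mathcal W$ form a basis, so $|\mathcal W|\leq N^2$.

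If $W\notin\mathcal W$ and $x\notin W$, then multiplying the expression of $\chi_W$ by $\chi_{\{x\}}$ shows that $W\cup\{x\}\notin\mathcal W$. Thus $\mathcal W$ is closed under taking subsets. It follows that $2^{|W|}\leq N^2$ for every $W\in\mathcal W$.

Express the indicator function of $\emptyset\in\mathcal Z$ in this basis. This writes the identity matrix indexed by $M$ as a linear combination of the matrices $(\chi_W(Z_{ij}))_{i,j\in M}$ with $W\in\mathcal W$. Row $i$ of such a matrix depends only on the restrictions of $u_i$ and $v_i$ to $W$. So its rank is at most $K^{|W|}$, where $K:=|F||G|$. We obtain $|M|\leq N^2K^{2\log_2N}$, and the lemma holds with $c=3+2\log_2K$.
\end{proof}

\begin{corollary}\label{cor:two}
Let $a,b$ be separated, let $Z$ be a set of variables, and suppose that $|\Sol_E(J)|\leq N$ with $N\geq 2$. In time polynomial in $|J|+N$, one can compute a family of at most $N^c$ maps $Z\to\{a,b\}$ that contains $s|_Z$ for every $s\in\Sol_B(J)$ with $s(Z)\subseteq\{a,b\}$.
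\end{corollary}

\begin{proof}
Assign the variables of $Z$ one after the other, trying both values and keeping only feasible assignments. No required map is lost, by Lemma~\ref{lem:feasible}. Distinct assignments kept at the same step are separated, so Lemma~\ref{lem:width} bounds their number.
\end{proof}

\section{Foldable languages}\label{sec:fold}

In this section, the domain has any finite size. We first list the solutions that differ only within one tame set.

\begin{lemma}\label{lem:slice}
Let $A\subseteq D$ be tame. Given an instance $I$, a set $Z\subseteq X$ and a map $t\colon X\setminus Z\to D$, the family of solutions that extend $t$ and map $Z$ into $A$ is listable.
\end{lemma}

\begin{proof}
Let $\sigma=(A,\id)$, and let $f\colon\sigma^2\to\tau$ be a nonconstant homomorphism to an easy slice $\tau=(A',\kappa)$. In each constraint of $I$, label every position holding a variable $x\notin Z$ by $t(x)$. This gives an instance $J$ on the variables $Z$ whose relation symbols are patterns. The solutions we seek are the members of $\Sol_\sigma(J)$, extended by $t$.

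Each member of $\Sol_\tau(J)$, extended by $\kappa\circ t$, is also a solution of $I$. We list these by Theorem~\ref{thm:known}. Unless this overflows, $|\Sol_\tau(J)|\leq N$. The two elements of $A$ are separated, so Corollary~\ref{cor:two} applies with $B=\sigma$ and $E=\tau$. It remains to test each map it returns.
\end{proof}

We now undo the folds one at a time, giving the solutions of each stage as input to the next. Staged procedures of this kind are used in~\cite{SS} for partitions of the domain, in~\cite{BDGM} for endomorphisms of the instance, and in~\cite{DOV} for closure systems.

\begin{theorem}\label{thm:foldalgo}
If $\Gamma$ is foldable and every two-element subset of $D$ is tame, then $\Enum(\Gamma)$ can be solved in incremental-polynomial time.
\end{theorem}

\begin{proof}
Let $S_i$ be the set of solutions with values in $D_i$. The family $S_2$ is listable by Lemma~\ref{lem:slice} with $Z=X$. Suppose that $S_{i-1}$ has been listed without overflow, so that $|S_{i-1}|\leq N$. The map $e_i$ sends exactly one two-element set $A$ to a single value $d$. If $s\in S_i$, then $t=e_i\circ s$ belongs to $S_{i-1}$. Moreover $s$ maps $Z=t^{-1}(d)$ into $A$, and is determined by $t$ outside $Z$. Hence one application of Lemma~\ref{lem:slice} for each $t\in S_{i-1}$ lists $S_i$. As $S_k=\Sol(I)$, we conclude by Observation~\ref{obs:listable}.
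\end{proof}

\section{Languages with a conflict operation}\label{sec:conflict}

Throughout this section, $\Gamma$ satisfies (T3) with a conflict operation $h$ and a partial operation $\diamond\in\{\wedge,\vee,\oplus\}$. We fix an instance $I$ and an integer $N\geq2$.

Since $h(r,r)$ is the zero tuple, every nonempty relation contains this tuple. We may assume that no constraint uses an empty relation, so the zero assignment is a solution. We identify each constraint with the set $\rho$ of assignments of its variables that satisfy it. This set is closed under $h$ and $\diamond$. The \emph{support} of an assignment is the set of variables where it is nonzero, and $r\leq r'$ means that $r'$ agrees with $r$ on the support of $r$.

A subset of $D$ is \emph{one-sided} if it does not contain both $+$ and $-$. If each variable is confined to $\{0,+\}$ or to $\{0,-\}$, the constraints become Boolean relations that are all closed under $\diamond$. Closure under $\oplus$ implies closure under the minority operation, so Theorem~\ref{thm:known} gives the following.

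\begin{observation}\label{obs:onesided}
Given a one-sided set of allowed values for each variable, the solutions using only allowed values can be listed with polynomial delay.
\end{observation}

After exchanging the arguments of $h$ and the names $+,-$ if necessary, we may assume that $h(+,-)=+$. We call $h$ \emph{signed} if $h(-,+)=-$, and \emph{unsigned} otherwise. If $h$ is unsigned, let $E:=\Gamma[\{0,+\}]$. If $h$ is signed, let $E$ have domain $D$ and relations $R^E:=R\cap(-R)$.

\begin{lemma}\label{lem:E}
The structure $E$ is easy, $h$ is a homomorphism from $\Gamma^2$ to $E$, and $\Sol_E(I)\subseteq\Sol(I)$.
\end{lemma}

\begin{proof}
The inclusion is clear. If $h$ is unsigned, then it takes values in $\{0,+\}$, and $E$ is preserved by $\diamond$. If $h$ is signed, then $h(r,r')=-h(r',r)$, so $h(r,r')\in R^E$ for all $r,r'\in R$. In particular, $E$ is preserved by $(x,y)\mapsto h(x,-y)$. This operation returns $x$ if $x=y$ and $0$ otherwise, and is thus a semilattice operation.
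\end{proof}

Each algorithm below starts by listing $\Sol_E(I)$. We may therefore assume that this set is known and has at most $N$ members. We use Section~\ref{sec:pruning} with $B=\Gamma$, $f=h$ and $J=I$. Note that $+$ and $-$ are separated.

\subsection{Closure under meet}

\begin{lemma}\label{lem:above}
Suppose that $\diamond=\wedge$. Given $w\colon X\to D$, one can compute in time polynomial in $|I|+N$ a family of solutions such that, for every solution $s\geq w$, some member $t$ satisfies $w\leq t\leq s$.
\end{lemma}

\begin{proof}
We build a tree of assignments level by level, starting from the root $w$. A node $u$ is discarded if its restriction to its support is not feasible. Otherwise, if $u$ is a solution, we report it. If it is not, we choose a violated constraint $\rho$, with variable set $Y$. For each minimal member $r$ of $\{r\in\rho:r\geq u|_Y\}$, we create a child of $u$ by replacing $u|_Y$ with $r$.

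Two distinct minimal members $r,r'$ must conflict, as otherwise $r\wedge r'$ would belong to the same set and lie below both. Thus siblings conflict. Children lie above their parent, so by induction any two nodes of the same level conflict. By Lemma~\ref{lem:width}, at most $N^c$ nodes of each level are not discarded. Each node has a bounded number of children, and supports grow strictly along branches. The tree therefore has polynomial size.

Let $s$ be a solution and $u\leq s$ a node. Then $u$ is not discarded, by Lemma~\ref{lem:feasible}. If $u$ is not reported, then $s|_Y$ lies above one of the minimal members considered at $u$, so some child of $u$ lies below $s$. Starting from $w\leq s$, we thus reach a reported node $t$ with $w\leq t\leq s$.
\end{proof}

\begin{lemma}\label{lem:meet}
If $\diamond=\wedge$, then $\Sol(I)$ is listable.
\end{lemma}

\begin{proof}
We proceed by saturation from the zero solution. For each solution $t$ found, and each $w$ obtained from $t$ by changing one $0$ into $+$ or $-$, we apply Lemma~\ref{lem:above} to $w$ and add the solutions it returns. At most $N$ solutions are processed before termination or overflow.

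Suppose that the procedure terminates without finding a solution $s$. Let $t$ be maximal among the solutions found below $s$. One of the assignments $w$ tried for $t$ lies below $s$. It yields a solution $t'$ with $t<w\leq t'\leq s$, a contradiction.
\end{proof}

\subsection{Closure under join or sum}

In the remaining cases, we compute a set $Z\subseteq X$ outside which every variable is confined to a one-sided set, and polynomially many candidates for the restriction of a solution to $Z$. As singletons are one-sided, Observation~\ref{obs:onesided} then lists the solutions extending each candidate, and $\Sol(I)$ is listable.

\begin{lemma}\label{lem:join}
If $\diamond=\vee$, or if $\diamond=\oplus$ and $h$ is signed, then $\Sol(I)$ is listable.
\end{lemma}

\begin{proof}
We enforce arc consistency. That is, starting from $L(x)=D$, we repeatedly delete a value from $L(x)$ if some constraint on $x$ has no member using it, and we delete from the constraints all members using a deleted value. No solution is lost, so every $L(x)$ contains $0$. Consequently the sets $L(x)$, and hence the reduced constraints, are closed under $h$ and $\diamond$. Let $Z:=\{x:L(x)=D\}$. For $x\notin Z$, the set $L(x)$ is one-sided.

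Let $s$ be a solution. Suppose first that $h$ is signed, and let $s'$ agree with $s$ on $Z$ and be $0$ elsewhere. We claim that $s'\in\Sol_E(I)$. Take a reduced constraint $\rho$, let $t\in\rho$ be the restriction of $s$ to its variables, and put
\[
\mathcal R:=\{r\in\rho\cap(-\rho):r\leq t\}.
\]
This family contains the zero assignment, and its members do not conflict. It is closed under $\diamond$. It is also closed under $\wedge$, because $r\wedge r'=h(r,-r')=-h(-r',r)$. It is therefore closed under $\vee$, since $r\vee r'=r\oplus r'\oplus(r\wedge r')$.

The members of $\mathcal R$ vanish outside $Z$. If $x\in Z$ and $t(x)\neq0$, arc consistency gives $r\in\rho$ with $r(x)=-t(x)$, and $h(t,r)$ is a member of $\mathcal R$ that is nonzero at $x$. So the join of $\mathcal R$, which lies in $\rho\cap(-\rho)$, is the restriction of $s'$. This proves the claim, and gives at most $N$ candidates for $s|_Z$.

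Suppose now that $h$ is unsigned, so that $\diamond=\vee$. Let $Y$ be the intersection of $Z$ with the support of $s$, and let $s'$ be $+$ on $Y$ and $0$ elsewhere. With $\rho$ and $t$ as above, arc consistency shows that the restriction of $s'$ to the variables of $\rho$ is
\[
\bigvee_{r\in\rho}\big(h(t,r)\vee h(r,t)\big),
\]
which belongs to $\rho$. Hence $s'\in\Sol_E(I)$, and we know at most $N$ candidates for $Y$. For each of them, Corollary~\ref{cor:two} gives at most $N^c$ candidates for $s|_Y$, while $s$ is $0$ on $Z\setminus Y$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $\diamond=\oplus$ and $h$ is unsigned, then $\Sol(I)$ is listable.
\end{lemma}

\begin{proof}
Identify $0,+,-$ with the vectors $(0,0),(1,0),(0,1)$ of $\mathbb F_2^2$. Let $V$ be the space of maps $X\to\mathbb F_2^2$ whose restriction to each constraint $\rho$ lies in the linear span of $\rho$. It contains $\Sol(I)$, and a basis is found by Gaussian elimination. Let $Z$ be the set of variables at which the members of $V$ take all four values. At any other variable they take at most one nonzero value, so solutions are confined there to a known one-sided set.

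For a suitable $\gamma\in\mathbb F_2$, the operation $h$ extends to the bilinear map
\[
h\big((a_1,a_2),(b_1,b_2)\big)=(a_1b_2+\gamma a_2b_1,\,0).
\]
The $\{0,+\}$-valued members of each constraint form a linear space. By bilinearity, $h(v,v')\in\Sol_E(I)$ for all $v,v'\in V$. Moreover $\Sol_E(I)$ is a linear space of dimension $d\leq\log_2N$. Choose a set $Y$ of $d$ variables on which no nonzero member of $\Sol_E(I)$ vanishes identically.

Let $v\in V$ vanish on $Y$. For every $v'\in V$, both $h(v,v')$ and $h(v',v)$ vanish on $Y$, and hence everywhere. Let $x\in Z$. Choosing $v'(x)=(0,1)$ in $h(v,v')$, and $v'(x)=(1,0)$ in $h(v',v)$, shows that both coordinates of $v(x)$ are zero. Thus the restriction of a member of $V$ to $Y$ determines its restriction to $Z$. There are at most $4^d\leq N^2$ restrictions to $Z$, and we list them from a basis.
\end{proof}

Lemmas~\ref{lem:meet}, \ref{lem:join} and~\ref{lem:sum} cover all cases. With Observation~\ref{obs:listable}, they give the following.

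\begin{theorem}\label{thm:conflictalgo}
If $\Gamma$ satisfies \textup{(T3)}, then $\Enum(\Gamma)$ can be solved in incremental-polynomial time.
\end{theorem}

\section{Hardness of finding another solution}\label{sec:hard}

We use the standard reduction in which the variables of an instance are the entries of operation tables; see~\cite{BBKO}, and~\cite{ZhuS} for its use with surjective solutions. Here we must control all solutions of the instance, and we do so by choosing which entries are present.

\subsection{The reduction}

A \emph{frame} consists of a finite set $U$, a map $\iota\colon U\to D$, and a family $\mathcal L$ of nonempty sets with union $U$, such that $\iota$ is nonconstant on some member of $\mathcal L$. For a finite nonempty set $\Omega$, let $T(\Omega):=\bigcup_{L\in\mathcal L}L^\Omega$. A \emph{table} on $\Omega$ is a map $f\colon T(\Omega)\to D$ such that, for every relation $R$ of $\Gamma$ and all $y_1,\dots,y_k\in T(\Omega)$,
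\[
(\iota y_1(\omega),\dots,\iota y_k(\omega))\in R\text{ for all }\omega\in\Omega
\quad\Longrightarrow\quad(f(y_1),\dots,f(y_k))\in R.
\]
Its \emph{diagonal} sends $u\in U$ to the value of $f$ on the constant map $u$. The table is \emph{flat} if it is constant on each $L^\Omega$. For $\pi\colon\Omega\to\Omega'$, the formula $f^\pi(y)=f(y\circ\pi)$ defines a table on $\Omega'$ with the same diagonal.

Let $\varphi$ be a nonempty CNF with three distinct variables in each clause. For a variable $v$, let $\Omega_v=\{0,1\}$. For a clause $C$, let $\Omega_C$ be the set of its seven satisfying assignments, and let $\pi_{C,v}\colon\Omega_C\to\Omega_v$ return the value of a variable $v$ of $C$. A \emph{system} for $\varphi$ consists of tables $f_v$ on $\Omega_v$ and $f_C$ on $\Omega_C$, all with the same diagonal, such that $f_v=f_C^{\pi_{C,v}}$ whenever $v$ occurs in $C$. It is flat if all its tables are.

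A system is \emph{dictatorial} if there are distinct elements $a,b$ in one member of $\mathcal L$, and a map $\lambda\colon D\to\{0,1\}$, such that each of its tables $f$, say on $\Omega$, has an element $\omega_f\in\Omega$ with
\[
\lambda(f(y))=1\iff y(\omega_f)=b\qquad\text{for all }y\in\{a,b\}^\Omega.
\]
Composing all tables with one automorphism of $\Gamma$ gives a system again, and affects neither of these two properties.

\begin{lemma}\label{lem:reduction}
If there is a frame for which every nonflat system is dictatorial, then $\Another(\Gamma)$ is \NP-complete, even for sets $S$ of bounded size.
\end{lemma}

\begin{proof}
Given $\varphi$, take as variables the elements of disjoint copies of the sets $T(\Omega_v)$ and $T(\Omega_C)$. Impose on each copy the constraints that define a table. Identify $y\in T(\Omega_v)$ with $y\circ\pi_{C,v}\in T(\Omega_C)$, and identify all copies of each constant map. The resulting instance $I$ has polynomial size, and its solutions are the systems for $\varphi$. A flat system is determined by its diagonal. So the set $S$ of flat systems has at most $|D|^{|U|}$ members, and can be computed in polynomial time.

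A satisfying assignment of $\varphi$ selects an element $\omega$ in each $\Omega_v$ and each $\Omega_C$. The tables $y\mapsto\iota y(\omega)$ then form a nonflat system. Conversely, a nonflat system is dictatorial. The elements $\omega_f$ are uniquely determined, so $\omega_{f_v}=\pi_{C,v}(\omega_{f_C})$, and $v\mapsto\omega_{f_v}$ satisfies $\varphi$. Hence $S\neq\Sol(I)$ if and only if $\varphi$ is satisfiable.
\end{proof}

\subsection{Foldable languages}

The next theorem holds on every finite domain.

\begin{theorem}\label{thm:fold}
Let $\Gamma$ be foldable. If every two-element subset of $D$ is tame, then $\Enum(\Gamma)$ can be solved in incremental-polynomial time. Otherwise, $\Another(\Gamma)$ is \NP-complete, even for sets $S$ of bounded size.
\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{thm:foldalgo}. Suppose that $A_0$ is not tame. As there are finitely many slices, we can choose $\sigma=(A,\kappa)$ with $(A_0,\id)\succeq\sigma$ such that $\sigma\succeq\tau$ implies $\tau\succeq\sigma$ for every slice $\tau$. The slice $\sigma$ is not easy. By Theorem~\ref{thm:post}, each of its polymorphisms depends on at most one variable.

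Let $U$ be the disjoint union of $A$ and a copy of $D$. Let $\iota$ be the identity on $A$ and $\kappa$ on the copy. Let $\mathcal L$ consist of $A$ and the singletons of the copy. We check the hypothesis of Lemma~\ref{lem:reduction} for this frame.

Consider a nonflat system, and let $V$ be the set of values that its tables take on the sets $A^\Omega$. Then $|V|\geq2$. Apply $e_k,e_{k-1},\dots$ to $V$ in turn. Each step lowers the size by at most one, and the last leaves at most two values. So there is an endomorphism $e$, possibly the identity, such that $A':=e(V)$ has exactly two elements. Let $\kappa'\colon D\to D$ be the common diagonal on the copy of $D$, followed by $e$, and put $\tau:=(A',\kappa')$. By the definition of a table, each table $f$ of the system yields a homomorphism $e\circ f\colon\sigma^\Omega\to\tau$.

These homomorphisms share their diagonal and together take two values. Hence one of them, say $g$, is nonconstant. Thus $\sigma\succeq\tau$, and by the choice of $\sigma$ there is a nonconstant homomorphism $\Phi\colon\tau^m\to\sigma$. Since $g$ is surjective, the map
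\[
(y_1,\dots,y_m)\mapsto\Phi(g(y_1),\dots,g(y_m))
\]
is a nonconstant polymorphism of $\sigma$. It depends on exactly one variable, so its diagonal $\theta$ is a permutation of $A$.

Let $p(d):=\Phi(d,\dots,d)$. For every table $f$ of the system, $p\circ e\circ f$ is a polymorphism of $\sigma$ with diagonal $\theta$. It is therefore of the form $y\mapsto\theta(y(\omega_f))$. Writing $A=\{a,b\}$, the system is dictatorial for any $\lambda$ that takes the value $1$ at $d\in V$ exactly when $p(e(d))=\theta(b)$.
\end{proof}

\subsection{The remaining three-element languages}

We now assume that $|D|=3$, that $\Gamma$ is not foldable, and that $\Gamma$ has a projective factor $(P,\lambda)$. In particular, \emph{every endomorphism is a constant or an automorphism}. All frames below have $U=D$ and $\iota=\id$. By a conflict polymorphism, we mean a polymorphism that is a conflict operation for some naming of the elements.

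\begin{lemma}\label{lem:caseA}
If every nonconstant polymorphism has a nonconstant diagonal, then the hypothesis of Lemma~\ref{lem:reduction} holds.
\end{lemma}

\begin{proof}
Take $\mathcal L=\{D\}$, so that tables are polymorphisms. The diagonal of a nonflat system is an automorphism. After composing with its inverse, all tables are idempotent. The projective factor then shows that the system is dictatorial, for any $a,b\in P$ with $\lambda(a)=0$ and $\lambda(b)=1$.
\end{proof}

\begin{lemma}\label{lem:caseB}
If $\Gamma$ has a conflict polymorphism and does not satisfy \textup{(T3)}, then the hypothesis of Lemma~\ref{lem:reduction} holds.
\end{lemma}

\begin{proof}
Let $h$ be a conflict polymorphism. We first show that $x\mapsto-x$ is not an automorphism. Otherwise $\theta(x):=h(x,-x)$ is a nonconstant endomorphism fixing $0$, hence an automorphism. Then $\theta^{-1}(h(x,-y))$ is a polymorphism that returns $x$ if $x=y$, and $0$ otherwise. It is idempotent and commutative, which contradicts the existence of a projective factor. So the only endomorphisms fixing $0$ are the identity and the constant $0$.

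Take $\mathcal L=\{\{0,+\},\{0,-\}\}$. For a table $f$ on $\Omega$ and $W\subseteq\Omega$, let $f_W(x)$ be the value of $f$ on the map that equals $x$ on $W$ and $0$ elsewhere. Every element of $T(\Omega)$ has this form. As nonempty relations contain the zero tuple, each $f_W$ is an endomorphism. Call $f$ \emph{normal} if its diagonal fixes $0$. In this case each $f_W$ is the identity or the constant $0$. Thus $f$ acts as one and the same Boolean function on $\{0,+\}$ and on $\{0,-\}$, and this function preserves $0$.

The Boolean functions arising from normal tables form a clone, which contains the constant $0$. Suppose that one of them depends on at least two variables. By Theorem~\ref{thm:post}, and after substituting $0$ into the majority or minority operation if necessary, the clone contains $\wedge$, $\vee$ or $\oplus$. This is (T3), which is excluded. So every normal table is a projection or the constant $0$.

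In a nonflat system, some $f_W$ is nonconstant, hence an automorphism. Compose the system with its inverse. Then the common diagonal fixes $0$, so all tables are normal. One of them is a projection, so the diagonal is the identity, and all of them are projections. The system is dictatorial with $a=0$ and $b=+$.
\end{proof}

\begin{lemma}\label{lem:caseC}
If $\Gamma$ has no conflict polymorphism, and some nonconstant polymorphism has a constant diagonal, then the hypothesis of Lemma~\ref{lem:reduction} holds.
\end{lemma}

\begin{proof}
Let $p$ be such a polymorphism, and name the elements so that its diagonal is the constant $0$. This constant is an endomorphism.

We first construct a binary polymorphism $g$ with
\begin{equation}\label{eq:g}
g(x,x)=0\quad\text{and}\quad g(x,0)=x\qquad\text{for all }x\in D.
\end{equation}
Suppose that $p$ vanishes on all tuples with at most two distinct entries. Choose a tuple on which $p$ is nonzero, and substitute the constant $0$ and two variables at the positions holding $0$, $+$ and $-$, respectively. The result is a conflict polymorphism, which is excluded. So $p$ is nonzero on a tuple with two distinct entries, and identifying variables gives a nonconstant binary polymorphism $g$ with $g(x,x)=0$. As $g$ is not a conflict operation, we may exchange its arguments if necessary so that $x\mapsto g(x,0)$ is nonconstant. This map is an automorphism fixing $0$, and composing $g$ with its inverse gives~\eqref{eq:g}.

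Next, we determine the projective factor. The polymorphism $\mu(x,y,z):=g(x,g(y,z))$ satisfies $\mu(x,y,y)=x$. It is thus idempotent, and its coordinate for the factor is the first one. Since $\mu(z,z,0)=0$, having $0\in P$ would give $\lambda(z)=\lambda(0)$ for all $z\in P$. Hence $P=\{+,-\}$, and every idempotent polymorphism is a projection on this set. In particular, $g(x,g(x,-x))=x$ for $x\neq0$. This equation fails if $g(x,-x)$ is $x$ or $-x$. Therefore $g(x,y)=0$ whenever $x$ and $y$ are both nonzero.

Take $\mathcal L=\{\{+,-\},\{0\}\}$. We show that every table extends to a polymorphism. Put $q(x,y):=g(x,g(x,y))$. Then $q(x,0)=0$ for all $x$, and $q(x,y)=x$ for $x,y\neq0$. The endomorphism $y\mapsto g(0,y)$ is the constant $0$, the identity or $y\mapsto-y$. So its square $y\mapsto q(0,y)$ is the constant $0$ or the identity. For $y\in D^m$ with $m\geq2$, define
\[
z(y):=q(y_1,q(y_2,\dots,q(y_{m-1},y_m)\dots)),\qquad\eta(y)_i:=q(y_i,z(y)).
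\]
If $z(y)=0$, then $\eta(y)$ is the zero tuple. If $z(y)\neq0$, then no entry of $\eta(y)$ is zero. Indeed, this is immediate when $q(0,\cdot)$ is the identity, and otherwise $z(y)\neq0$ forces all $y_i$ to be nonzero. So $\eta$ maps $D^m$ into $T(\{1,\dots,m\})$, and it fixes this set pointwise. Its coordinates are polymorphisms. It follows that, for every table $f$ on $\{1,\dots,m\}$, the map $f\circ\eta$ is a polymorphism extending $f$.

We claim that a nonflat table has a nonconstant diagonal. Suppose instead that its diagonal is the constant $d$, which is then an endomorphism. By identifying coordinates, we get a table $f$ on $\{1,2\}$ with this diagonal and with $f(+,-)\neq d$. Let $h:=f\circ\eta$. If $x$ and $y$ do not conflict, then the two entries of $\eta(x,y)$ are equal: we have $\eta(x,x)=(x,x)$ and $\eta(x,0)=(0,0)$, while $\eta(0,y)$ is $(0,0)$ or $(y,y)$. Hence $h(x,y)=d$ for such $x$ and $y$, whereas $h(+,-)\neq d$. If $d=0$, then $h$ is a conflict polymorphism. If $d=+$, then $y\mapsto h(+,y)$ is an endomorphism with exactly two values. If $d=-$, the same holds for $x\mapsto h(x,-)$. All three are excluded, which proves the claim.

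The diagonal of a nonflat system is therefore an automorphism, and we may assume that it is the identity. Each table then extends to an idempotent polymorphism, and so is a projection on $\{+,-\}$. The system is dictatorial.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:criterion} and~\ref{thm:main}]
Conditions (T1), (T2) and (T3) are sufficient by Theorems~\ref{thm:known}, \ref{thm:foldalgo} and~\ref{thm:conflictalgo}. Suppose that all three fail. If $\Gamma$ is foldable, Theorem~\ref{thm:fold} gives hardness. Otherwise, one of Lemmas~\ref{lem:caseA}, \ref{lem:caseB} and~\ref{lem:caseC} applies, and hardness follows from Lemma~\ref{lem:reduction}. The consequence for output-polynomial algorithms was noted in Section~\ref{sec:prelim}.
\end{proof}

\section{Discussion}\label{sec:discussion}

In cases (T2) and (T3), our algorithms may spend time polynomial in the number of earlier solutions before producing the next one. We now show that a dependence on this number cannot be avoided. The Strong Exponential Time Hypothesis~\cite{IP} states that for every $\varepsilon>0$ there is $q$ such that the satisfiability of $q$-CNFs on $m$ variables cannot be decided in time $O(2^{(1-\varepsilon)m})$.

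\begin{proof}[Proof of Theorem~\ref{thm:delay}]
Take $q$ as given by the hypothesis for $\varepsilon=1/4$, and let $D=\{0,1,2\}$. For each $Q\subseteq D^{2q}$, let $\Gamma$ have the relation
\[
R_Q:=(\{2\}\times Q)\cup\{0,1\}^{2q+1}.
\]
Every map from $D$ onto $\{0,1\}$ is an endomorphism, so $\Gamma$ is foldable. If $\kappa$ is the constant $0$, then all relations of the slice $(\{0,1\},\kappa)$ are full. This slice is easy, and every bijection to it from another slice is a homomorphism. So (T2) holds.

Let $\varphi$ be a $q$-CNF on $m$ variables, where we may assume that $3$ divides $m$. Fix a surjection $D^2\to\{0,1\}^3$, and use it to encode the variables of $\varphi$, three at a time, by $n=2m/3$ variables over $D$. Each clause becomes a relation $Q$ on $2q$ of these variables, with repetitions if necessary. Add a variable $z$, and impose $R_Q$ on $z$ followed by these variables. Also impose $R_{D^{2q}}(z,x,\dots,x)$ for each of the $n$ variables $x$.

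There are exactly $2^{n+1}$ solutions with $z\neq2$, and a solution with $z=2$ exists if and only if $\varphi$ is satisfiable. Running a polynomial-delay algorithm for at most $2^{n+1}+1$ outputs would thus decide satisfiability in time $2^{2m/3}m^{O(1)}$. This contradicts the choice of $q$.
\end{proof}

On larger domains, we have classified only the foldable languages. The general problem is not settled here.

\begin{question}
Does the dichotomy of Theorem~\ref{thm:main} hold on every finite domain?
\end{question}

Lemmas~\ref{lem:width} and~\ref{lem:reduction} do not depend on the size of the domain. What is particular to three elements in Section~\ref{sec:conflict} is that there is a single kind of conflict, and that the zero solution gives a starting point for the search. With more values, a second operation may separate further pairs while being defined only on solutions that have no conflict of the first kind. Lemma~\ref{lem:width} needs a total homomorphism, and we do not know a polynomial-time feasibility test for such partial operations.

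\end{document}
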